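\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}{\topsep}{-1ex}{\normalfont\normalsize\bfseries}}
\makeatother

\newcommand{\one}{\mathbf 1}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
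\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sCl}{\mathbf{sClCat}}
\newcommand{\Mul}{\mathbf{Mul}}
\newcommand{\CM}{\mathbf{CM}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\emp}{\varnothing}
\newcommand{\sem}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Closed categories vs.\ closed $\infty$-multicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that simplicial Eilenberg--Kelly closed categories and arbitrary closed functors present a full subcategory of the $\infty$-category of $\infty$-multicategories. It consists of the closed $\infty$-multicategories with a unit whose endomorphism $E_2$-algebra is equivalent to a strictly commutative monoid. If the strict unit is omitted, all closed $\infty$-multicategories are obtained.
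\end{abstract}

\section{Introduction}

A closed category in the sense of Eilenberg and Kelly \cite{EK} has internal Hom-objects $[X,Y]$ and a unit $\one$, but need not have a tensor product. Its structure consists of transformations
\[
i:X\xrightarrow{\ \sim\ }[\one,X],\qquad j:\one\to[X,X],\qquad L:[Y,Z]\to[[X,Y],[X,Z]]
\]
subject to five axioms. Closed functors are lax: they carry comparison morphisms $\phi[X,Y]\to[\phi X,\phi Y]$ and $\one\to\phi\one$, which need not be invertible.

In a multicategory, internal Hom-objects and units are defined by universal properties instead. Manzyuk \cite{Ma} proved that the two approaches agree: the 2-category of closed categories is equivalent to the full 2-subcategory of multicategories formed by the closed ones with a unit. Several extensions have appeared since. Shulman's prounital closed categories dispense with the unit; see \cite{UVZ}. Bourke and Lack \cite{BL} extended the equivalence to skew closed categories, Lobbia \cite{Lo} gave a version involving only morphisms of low arity, and Saville \cite{Sa} studied the cartesian case. All these comparisons concern multicategories with sets of morphisms.

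In homotopy theory, morphisms form spaces and universal properties hold up to equivalence. Two-dimensional and homotopical closed structures occur in the work of Hyland and Power \cite{HP} and Bourke \cite{Bo}, and Haugseng \cite{Ha} studies closedness for symmetric monoidal enriched $\infty$-categories. The definition of a closed multicategory carries over at once to $\infty$-multicategories, that is, non-symmetric coloured $\infty$-operads. The definition of Eilenberg and Kelly carries over to simplicially enriched categories, with strict axioms and no higher coherence data. Do the two still describe the same thing?

We answer this question in Theorem~\ref{main}. Let $\sCl$ be the category of simplicial closed categories and all closed functors, and let $\Mul$ be the $\infty$-category of $\infty$-multicategories. After inverting weak equivalences, the functor
\[
\sCl[W^{-1}]\longrightarrow\Mul
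\]
is \emph{fully faithful}. Its image consists exactly of the closed $\infty$-multicategories with a unit $\one$ such that the $E_2$-algebra of endomorphisms of $\one$ is equivalent to a commutative simplicial monoid. For ordinary multicategories this condition is automatic, and these are the objects in Manzyuk's theorem. In general it cannot be dropped (Example~\ref{super}). Corollary~\ref{twocells} treats 2-morphisms. If we do not ask for a strict unit, the condition disappears and we get an equivalence with \emph{all} closed $\infty$-multicategories (Theorem~\ref{nounit}). In the symmetric case we classify the objects (Theorem~\ref{symmetric}), but make no claim of full faithfulness.

The necessity of the condition is the Eckmann--Hilton obstruction, familiar from strict higher categories, where Simpson \cite{Si} proposed to avoid it by weakening the units. The work lies in proving sufficiency and full faithfulness. The latter depends on allowing lax functors: strict closed functors remember the commutative structure on the endomorphisms of $\one$, whereas general closed functors turn out to remember only that it exists.

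We use Manzyuk's theorem in each simplicial degree. The main new step, Theorem~\ref{free}, says that certain free closed $\infty$-multicategories have discrete spaces of morphisms. Its proof adapts normalization by gluing \cite{AHS,Fi}. The idea of deducing higher coherence in this way is due to Fiore and Saville \cite{FS} and, for $\infty$-categories, Uemura \cite{Ue}. To handle the unit we enlarge the usual category of contexts by morphisms to the empty context. The passage from free algebras to all algebras follows the pattern of the rigidification theorems of Badzioch and Bergner \cite{Ba,Be}.

\begin{notation}
We write $\cS$ for the $\infty$-category of spaces, $\cP(\cR)$ for presheaves of spaces on $\cR$, and $y$ for the Yoneda embedding. If $\cR$ is monoidal, $\cP(\cR)$ carries Day convolution \cite[\S4.8.1]{HA}. The maximal $\infty$-groupoid of $\cR$ is $\cR^\simeq$, and its classifying space is $|\cR|$. A space is \emph{discrete} if it is equivalent to a set. The letters $\Gamma,\Delta,\Theta$ denote finite words of objects, and $\emp$ is the empty word. Multicategories under classification are small; categories of them are taken in a larger universe. All localizations are $\infty$-categorical.
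\end{notation}

\section{Simplicial closed categories}

\begin{definition}\label{closed}
A multicategory $\sC$ is \emph{closed} if for all objects $X,Y$ there are an object $[X,Y]$ and a morphism $\ev:X,[X,Y]\to Y$ inducing bijections
\begin{equation}\label{hom}
\sC(\Gamma;[X,Y])\longrightarrow\sC(X,\Gamma;Y).
\end{equation}
A \emph{unit} is an object $\one$ with a morphism $u:\emp\to\one$ inducing bijections
\begin{equation}\label{unit}
\sC(\Gamma,\one,\Delta;Y)\longrightarrow\sC(\Gamma,\Delta;Y).
\end{equation}
\end{definition}

In a closed multicategory it suffices to check \eqref{unit} for empty $\Gamma$. So the condition says that $u$ induces isomorphisms $[\one,Y]\to Y$, which is the definition in \cite{Ma}.

Closed categories, closed functors $(\phi,\hat\phi,\phi^0)$ and closed natural transformations are as in \cite[\S2]{Ma}. A closed functor is \emph{strict} if $\hat\phi$ and $\phi^0$ are identities. We need their axioms only through the following result.

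\begin{theorem}[{\cite[Theorem~5.1 and its proof]{Ma}}]\label{manzyuk}
The passage from a closed multicategory with a unit to its underlying closed category is a 2-functor that is bijective on 1-morphisms and 2-morphisms. For a multifunctor $F$, the morphism $\hat\phi$ is the transpose of $F\ev$, and $\phi^0\circ u=Fu$. Every closed category is isomorphic to one in the image, by a strict closed functor that is the identity on objects.
\end{theorem}

\begin{definition}
A \emph{simplicial closed category} is a simplicial object in closed categories whose face and degeneracy maps are strict and are the identity on objects. Closed functors and closed natural transformations are defined degreewise, compatibly with these maps. A closed functor is a \emph{weak equivalence} if $\phi$ is a Dwyer--Kan equivalence and $\hat\phi,\phi^0$ become invertible in the homotopy category. We denote the category of simplicial closed categories and closed functors by $\sCl$, the weak equivalences by $W$, and the strict weak equivalences by $W_s$.
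\end{definition}

Thus a simplicial closed category is a simplicial category with simplicially enriched Eilenberg--Kelly structure. Applying Theorem~\ref{manzyuk} in each degree, we identify $\sCl$ with the category of simplicial multicategories equipped with $[X,Y],\ev,\one,u$ for which \eqref{hom} and \eqref{unit} are \emph{isomorphisms} of simplicial sets. The morphisms are all simplicial multifunctors, and the strict ones are those that preserve $\ev$ and $u$. Under the isomorphisms
\[
\sC(X_1,\dots,X_n;Y)\cong\sC(\one;[X_n,\dots[X_1,Y]\dots])
\]
a multifunctor acts by $\phi$, followed by composition with $\phi^0$ and with maps induced by $\hat\phi$. Hence weak equivalences induce weak homotopy equivalences on all spaces of morphisms.

\subsection{Fixed objects.}\label{fixedstrict}
For a set $B$, let $O(B)$ be the set of formal expressions built from the elements of $B$ and the symbol $\one$ by the operation $[-,-]$. Let $\sM$ be a simplicial multicategory with object set $B$. Denote by $\cK_\sM$ the category of simplicial closed categories with object set $O(B)$, having the formal internal Hom-objects and unit, and equipped with a multifunctor from $\sM$ that is the inclusion on objects. Its morphisms are the strict closed functors under $\sM$. We regard $B$ itself as a multicategory with only identity morphisms.

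The category $\cK_B$ consists of the simplicial objects in a many-sorted variety. The sorts are the pairs $(\Gamma;X)$. The operations are composition, identities, $\ev$, $u$, and the inverses of \eqref{hom} and \eqref{unit}. So $\cK_B$ is a simplicial model category, with weak equivalences and fibrations detected on spaces of morphisms \cite[II.4]{Q1}.

Call a family $G$ indexed by the sorts a \emph{multigraph}. Let $F(\sM,G)$ be the free object of $\cK_\sM$ on a simplicial multigraph $G$; in degree $n$ it is $F(\sM_n,G_n)$. Being the category of objects of $\cK_B$ under $F(\sM,\emp)$, the category $\cK_\sM$ is also a simplicial model category. Realizations of simplicial objects in it are diagonals. Therefore the forgetful functor from $\cK_\sM[W^{-1}]$ to multigraphs of spaces is conservative, preserves geometric realizations, and has the left adjoint $G\mapsto F(\sM,G)$.

\section{Closed $\infty$-multicategories}

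We use the following standard facts from \cite{CM,CH}; the non-symmetric versions are obtained by working over the associative operad. The $\infty$-category $\Mul$ is the localization of simplicial multicategories at the Dwyer--Kan equivalences. For a set $O$, let $\Mul_O$ be the $\infty$-category of $\infty$-multicategories $\sN$ with an essentially surjective map $O\to\sN^\simeq$. It is equivalent to the $\infty$-category of algebras in $\cS$ over the operad for multicategories with object set $O$. In particular it is presentable, and its limits and sifted colimits are computed on spaces of morphisms. A monoidal $\infty$-category is an $\infty$-multicategory, and multifunctors between monoidal $\infty$-categories are lax monoidal functors.

\begin{definition}
\emph{Closedness} and \emph{units} for an $\infty$-multicategory are defined as in Definition~\ref{closed}, with \eqref{hom} and \eqref{unit} required to be equivalences of spaces.
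\end{definition}

\begin{lemma}\label{embed}
A closed $\infty$-multicategory $\sN$ with a unit has a fully faithful multifunctor into a presentably monoidal $\infty$-category $\cW$ that preserves the unit and internal Hom-objects.
\end{lemma}

\begin{proof}
The monoidal envelope $\operatorname{Env}\sN$ has words as objects, and its space of maps from $\Gamma$ to a one-letter word $X$ is $\sN(\Gamma;X)$ \cite[\S2.2.4]{HA}. Localize $\cP(\operatorname{Env}\sN)$ at the maps $y(\Gamma\Delta)\to y(\Gamma\one\Delta)$ induced by $u$. This set of maps is stable under tensoring with representables on either side, so the localization $\cW$ is presentably monoidal \cite[2.2.1.9]{HA}. Each $yX$ is local by \eqref{unit}, which gives full faithfulness. The object $y\one$ is the unit of $\cW$ by construction. Finally, the comparison $y[X,Y]\to[yX,yY]$ induces an equivalence on maps from the localization of any $y\Gamma$, by \eqref{hom}. These objects generate $\cW$.
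\end{proof}

\section{From closed categories to closed $\infty$-multicategories}

The multicategory of a simplicial closed category defines a functor
\[
H:\sCl\longrightarrow\Mul
\]
that inverts $W$. Its values are closed and have units. They have one further property.

For an $E_2$-algebra $A$ in spaces, let $\mathrm BA$ be the monoidal $\infty$-category with one object and endomorphisms $A$. This construction identifies $\Alg_{E_2}(\cS)$ with the monoidal $\infty$-categories in which every object is equivalent to the unit \cite[\S6.3]{GH}. If $\sN$ has a unit, its full submulticategory on $\one$ is such a monoidal $\infty$-category. We call the corresponding $E_2$-algebra $\sN(\one;\one)\simeq\sN(\emp;\one)$ the \emph{scalars} of $\sN$.

Let $\CM$ be the localization of commutative simplicial monoids at the weak homotopy equivalences. It is presentable, and its forgetful functor to $\cS$ is conservative and preserves limits and sifted colimits. Its free object on a set is the ordinary free commutative monoid \cite[\S\S5.5.8--5.5.9]{HTT}.

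\begin{definition}
Let $\mathcal Cl$ be the $\infty$-category of closed $\infty$-multicategories with a unit and multifunctors preserving internal Hom-objects and the unit. Using the functor of scalars, put
\[
\cD=\mathcal Cl\times_{\Alg_{E_2}(\cS)}\CM .
\]
Let $\Mul^c$ be the \emph{full} subcategory of $\Mul$ on the objects in the essential image of $\cD$. Its objects are the closed $\infty$-multicategories with a unit whose scalars are equivalent, as an $E_2$-algebra, to a commutative simplicial monoid.
\end{definition}

\begin{proposition}\label{lands}
The functor $H$ takes values in $\Mul^c$. On strict closed functors it lifts to $\cD$.
\end{proposition}

\begin{proof}
Work in one simplicial degree, and let $A=\sC(\one;\one)$. By \eqref{unit}, there is a unique $n$-ary morphism $m_n:\one,\dots,\one\to\one$ with $m_n(u,\dots,u)=u$, and every morphism of this type is $a\circ m_n$ for a unique $a\in A$. Substituting $u$ shows that the $m_n$ are closed under composition and that $m_n(1,\dots,a,\dots,1)=a\circ m_n$. Hence $ab\circ m_2=m_2(a,b)=ba\circ m_2$. So $A$ is commutative, and the full submulticategory on $\one$ is isomorphic to $\mathrm BA$. This isomorphism is natural for strict closed functors.
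\end{proof}

\begin{example}\label{super}
For any $E_2$-algebra $A$, the $\infty$-multicategory $\mathrm BA$ has a unit and is closed, with $[\one,\one]=\one$. Take for $A$ the braided groupoid with objects $\mathbb Z/2$, automorphism groups $\{\pm1\}$, trivial associator, and braiding $(-1)^{mn}$. Its odd object has a nontrivial self-braiding. In the fundamental groupoid of a commutative simplicial monoid all self-braidings are identities. Thus $\mathrm BA$ is not in $\Mul^c$, although its spaces of morphisms are only 1-types.
\end{example}

\begin{example}
A closed $\infty$-multicategory with a unit and discrete scalars belongs to $\Mul^c$. This applies to cartesian closed $\infty$-categories, to pointed spaces, and to the derived $\infty$-category of a commutative ring, in a suitable universe.
\end{example}

For a simplicial multicategory $\sM$ with object set $B$, let $\cD_\sM$ be the $\infty$-category of objects $\sN\in\cD$ with a multifunctor $\sM\to\sN$ such that $B$ \emph{generates} $\sN$. This means that every object of $\sN$ is equivalent to the value of an expression in $O(B)$.

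\begin{lemma}\label{monadic}
The $\infty$-category $\cD_\sM$ is presentable. Its forgetful functor to multigraphs of spaces on $O(B)$ is conservative and preserves limits and sifted colimits. In particular it has a left adjoint.
\end{lemma}

\begin{proof}
Units and internal Hom-objects are unique up to a contractible space of choices. By induction on expressions, a map $B\to\sN^\simeq$ therefore extends essentially uniquely to $O(B)$, together with universal morphisms $\ev$ and $u$.

Consider the objects of $\Mul_{O(B)}$ equipped with a multifunctor from $\sM$ over the inclusion $B\subset O(B)$ and with arbitrary morphisms of the types of $\ev$ and $u$. They form an undercategory of $\Mul_{O(B)}$. Let $\mathcal L$ be the full subcategory where \eqref{hom} and \eqref{unit} are equivalences. These are maps between corepresentable functors that preserve sifted colimits. Thus $\mathcal L$ is an accessible localization closed under sifted colimits. By the first paragraph,
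\[
\cD_\sM\simeq\mathcal L\times_{\Alg_{E_2}(\cS)}\CM .
\]
Both functors to $\Alg_{E_2}(\cS)$ preserve limits and sifted colimits, as one checks on underlying spaces, and the second is conservative. The assertions follow from \cite[5.5.3.18]{HTT} and the adjoint functor theorem.
\end{proof}

\section{Free closed $\infty$-multicategories}

We first construct the category of contexts over which the gluing will take place.

\begin{definition}\label{contexts}
Let $A$ be an ordinary commutative monoid, $T$ a set, and $(\Gamma_k)_{k\in K}$ a family of \emph{nonempty} words in $T$. Let $\cR$ be the monoidal $\infty$-category obtained from $\mathrm BA$ by freely adjoining the objects $x\in T$ and morphisms $k:\Gamma_k\to\emp$, called \emph{caps}. Thus a monoidal functor out of $\cR$ amounts to a monoidal functor out of $\mathrm BA$, an object for each letter, and a morphism for each cap.
\end{definition}

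Every object of $\cR$ is equivalent to a word, since the words span a full monoidal subcategory containing the generators.

\begin{lemma}\label{discrete}
The mapping spaces of $\cR$ are discrete.
\end{lemma}

\begin{proof}
For each nonempty word $\Gamma$ choose representatives $c$ of the elements of $\pi_0\cR(\Gamma,\emp)$. Form the graph whose vertices are the words, with an edge $\Theta\Gamma\to\Theta$ for each word $\Theta$ and each such $c$. Let $\cE$ be the free category on this graph; it is also the free $\infty$-category. Sending this edge to $\Theta\otimes c$ defines a functor $\cE\to\cR$. It extends to a functor of right $\mathrm BA$-modules
\[
q:\cB=\cE\times\mathrm BA\longrightarrow\cR .
\]
The category $\cB$ is an ordinary category, and it has the following property.
\begin{itemize}
\item[$(*)$] A morphism of $\cB$ with target $\Theta$ has a source of the form $\Theta\Gamma$, and its image under $q$ is homotopic to $\Theta\otimes c$ for some $c:\Gamma\to\emp$. Conversely, if $\Gamma$ is nonempty, every such $\Theta\otimes c$ is homotopic to the image of a morphism of $\cB$.
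\end{itemize}

Let $\cH$ be the comma $\infty$-category of $q_!:\cP(\cB)\to\cP(\cR)$ and $y:\cR\to\cP(\cR)$. Its objects are pairs $(P,r)$ with a map $P\to\cR(q-,r)$. Let $p:\cH\to\cR$ be the projection. The functor $E_\Delta(P,r)=P(\Delta)$ is corepresented by $h_\Delta=(\cB(-,\Delta),\Delta)$, and $p$ induces the structure map $E_\Delta\to\cR(\Delta,p-)$.

We shall construct a right action of $\cR$ on $\cH$ for which $p$ is a module functor. By the universal property of $\cR$, applied to the monoidal $\infty$-category of endomorphisms of the arrow $p$, it suffices to lift the actions of $\mathrm BA$, of the letters, and of the caps. The action of $\mathrm BA$ lifts because $q_!$ and $y$ are equivariant. For a letter $x$ put
\[
(P,r)\cdot x=\Bigl(\coprod_{\Delta}P(\Delta)\times\cB(-,\Delta x),\ r\otimes x\Bigr),
\]
with structure map determined by $P(\Delta)\to\cR(\Delta,r)\to\cR(\Delta x,r\otimes x)$. In particular,
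\begin{equation}\label{recursion}
E_\Gamma(h\cdot x)\simeq\coprod_\Delta E_\Delta(h)\times\cB(\Gamma,\Delta x),
\end{equation}
naturally in $h\in\cH$.

Let $k:x_1\dots x_n\to\emp$ be a cap, and put $\Phi(h)=h\cdot x_1\cdots x_{n-1}$. We need a natural transformation $\Phi(h)\cdot x_n\to h$ over $p(h)\otimes k$. By the definition of the action of $x_n$, this amounts to a lift, for each word $\Delta$, of the natural transformation
\[
E_\Delta\Phi\longrightarrow\cR(\Delta x_n,\,p(-)\otimes x_1\dots x_n)\xrightarrow{\ k\ }\cR(\Delta x_n,p-)
\]
to $E_{\Delta x_n}$. By \eqref{recursion}, $E_\Delta\Phi$ is a coproduct of functors $E_{\Delta_0}$. The coproduct is indexed by the set of sequences of morphisms $b_i:\Delta_i\to\Delta_{i-1}x_i$ of $\cB$, for $1\le i<n$, with $\Delta_{n-1}=\Delta$. By the Yoneda lemma, a lift on one summand is a lift to $\cB$, up to homotopy, of the composite
\[
\Delta_{n-1}x_n\longrightarrow\Delta_{n-2}x_{n-1}x_n\longrightarrow\dots\longrightarrow\Delta_0x_1\dots x_n\xrightarrow{\Delta_0\otimes k}\Delta_0
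\]
in $\cR$, where the unlabelled arrows are $q(b_i)\otimes x_{i+1}\dots x_n$. By $(*)$, every word here begins with $\Delta_0$, and every arrow has the form $\Delta_0\otimes(-)$. So the composite is $\Delta_0\otimes c$ for some $c:\Gamma\to\emp$ with $\Gamma$ nonempty. It lifts by $(*)$. This completes the construction of the action.

Now $s(r)=h_\emp\cdot r$ is a section of $p$. Induction on $\Gamma$, using identity morphisms in \eqref{recursion}, gives a morphism $h_\Gamma\to s\Gamma$ over the identity of $\Gamma$. Hence the composite
\[
\cR(\Gamma,\Delta)\xrightarrow{\ s\ }\cH(s\Gamma,s\Delta)\longrightarrow\cH(h_\Gamma,s\Delta)\xrightarrow{\ p\ }\cR(\Gamma,\Delta)
\]
is homotopic to the identity. The third space is $E_\Gamma(h_\emp\cdot\Delta)$, which is discrete by \eqref{recursion}. A retract of a discrete space is discrete.
\end{proof}

\begin{lemma}\label{derivative}
We have $\cR(\emp,\emp)=A$. For a letter $x$ and a word $\Delta$, the presheaf $\cR(x\otimes-,\Delta)$ is a coproduct of representables.
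\end{lemma}

\begin{proof}
By Lemma~\ref{discrete}, $\cR$ is an ordinary monoidal category. By its universal property it is equivalent to the strict monoidal category with the same presentation. We describe the latter by string diagrams \cite[Chapter~1]{JS}. A morphism $\Gamma\to\Delta$ has noncrossing strands descending from the letters of $\Gamma$. Each strand either reaches a letter of $\Delta$ or ends in a cap. Elements of $A$ are isolated nodes, which move freely within their regions. After imposing the relations of $A$, each region carries exactly one element of $A$. Since every cap has an input, this gives $\cR(\emp,\emp)=A$.

Consider the map, natural in $\Gamma$,
\[
\coprod_{\Delta=x\Delta'}A\times\cR(\Gamma,\Delta')\ \sqcup\coprod_{k:\,\Gamma_k=x\Theta}\cR(\Gamma,\Theta\Delta)\longrightarrow\cR(x\Gamma,\Delta),
\]
given by $(a,\rho)\mapsto a\otimes x\otimes\rho$ and $\rho\mapsto(k\otimes\Delta)\circ(x\otimes\rho)$. To invert it, follow the leftmost strand. If it reaches the bottom, it has one labelled region on its left and an arbitrary diagram $\Gamma\to\Delta'$ on its right. Otherwise it is the first input of a cap $k$. Delete this strand and this cap, and extend the other inputs of $k$ to the left end of the bottom edge. This gives a diagram $\Gamma\to\Theta\Delta$ whose regions correspond bijectively to the old ones. These operations are inverse to the displayed map.
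\end{proof}

\begin{theorem}\label{free}
Let $\sM$ be an ordinary multicategory with object set $B$, and let $G$ be a multigraph of sets on $O(B)$. The free object $\sC$ of $\cD_\sM$ on $G$ has discrete spaces of morphisms. Consequently it is $F(\sM,G)$.
\end{theorem}

\begin{proof}
The discrete objects of $\cD_\sM$ are the ordinary closed multicategories with a unit on $O(B)$ under $\sM$, because a discrete $E_2$-algebra is the same as a commutative monoid. So the second assertion follows from the first. We prove the first in four steps.

\medskip\noindent\textbf{Step 1: gluing.}
Embed $\sC$ in $\cW$ by Lemma~\ref{embed}. Let $A$ be the free commutative monoid on $\pi_0\sC(\emp;\one)$. Choosing representatives gives a map \emph{in $\CM$} from $A$ to the given commutative model of the scalars of $\sC$. Take $T=O(B)$, with one cap for each element of $\pi_0\sC(\Gamma;\one)$ and each nonempty $\Gamma$. Here the letter $\one$ is distinct from the empty word. We obtain $\cR$ and a monoidal functor $f:\cR\to\cW$. The right adjoint $f^*$ of its monoidal extension $f_!:\cP(\cR)\to\cW$ satisfies $(f^*X)(\Gamma)=\sC(\Gamma;X)$.

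Let $\cG$ be the comma $\infty$-category of $f_!$ and the identity of $\cW$. Its objects are pairs $(P,w)$ with a map $P\to f^*w$. It is monoidal componentwise, and
\begin{equation}\label{glue}
\cG((P,w),(Q,z))\simeq\Map(P,Q)\times_{\Map(P,f^*z)}\cW(w,z).
\end{equation}
This formula shows that $\cG$ is closed, with
\begin{equation}\label{gluehom}
[(P,w),(Q,z)]=\bigl([P,Q]\times_{[P,f^*z]}f^*[w,z],\ [w,z]\bigr).
\end{equation}
The projection to $\cW$ preserves the monoidal and closed structures. The monoidal functor $v:\cR\to\cG$, $v(r)=(yr,fr)$, lifts $f$ and satisfies
\begin{equation}\label{variables}
\cG(v(r),(Q,z))\simeq Q(r).
\end{equation}
In particular $v$ is fully faithful. Thus the scalars of $\cG$ are $A$, and the projection induces on scalars the map chosen above.

\medskip\noindent\textbf{Step 2: covers.}
Call $(P,w)$ \emph{projective} if $P$ is a coproduct of representables. Call it a \emph{cover} of $w$ if $P(\Gamma)\to(f^*w)(\Gamma)$ is surjective on $\pi_0$ for every $\Gamma$. Finite tensor products of projectives are projective. By \eqref{glue}, if $(P,w)$ is projective and $(Q,z)$ is a cover, then every morphism $w\to z$ lifts to $(P,w)\to(Q,z)$.

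We choose a projective cover $N_X=(P_X,X)$ for every $X\in O(B)$. For $X=\one$ take the unit $v(\emp)$, which is a cover by the choice of $A$ and of the caps. For other $X$, let
\[
Q_X=\coprod_\Gamma\ \coprod_{\pi_0\sC(\Gamma;X)}y\Gamma\longrightarrow f^*X
\]
be given by a choice of representatives. If $X$ has the form $[Y,Z]$, put $P_X=Q_X$. For $b\in B$, let $(P_b)$ be the free $\sM$-algebra in $\cP(\cR)$ on $(Q_b)$. By \cite[\S3.1.3]{HA},
\[
P_b=\coprod_{n\ge0}\ \coprod_{b_1,\dots,b_n}\sM(b_1,\dots,b_n;b)\times Q_{b_1}\otimes\dots\otimes Q_{b_n}.
\]
This is a coproduct of representables. Since $f^*$ is lax monoidal, $(f^*b)$ is an $\sM$-algebra, and the maps $Q_b\to f^*b$ extend to a map of algebras. Hence the $N_b$ are projective covers, and they form a multifunctor $\sM\to\cG$ lifting $\sM\to\sC$.

We also note that $[v(Y),N_Z]$ is projective. Indeed, $f^*[Y,Z]\to[yY,f^*Z]$ is an equivalence by \eqref{hom}. So the first component in \eqref{gluehom} is $P_Z(Y\otimes-)$, and Lemma~\ref{derivative} applies.

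\medskip\noindent\textbf{Step 3: interpretation.}
Define objects $\sem X$ of $\cG$ over $X$ by
\[
\sem b=N_b,\qquad\sem\one=N_\one,\qquad\sem{[Y,Z]}=[\sem Y,\sem Z].
\]
We construct morphisms $\alpha_X:N_X\to\sem X$ and $\beta_X:\sem X\to N_X$ over the identity of $X$ by induction. They are identities for $X\in B$ and $X=\one$. Once $\alpha_X$ is defined, composing it with a lift $v(X)\to N_X$ of the identity gives $\eta_X:v(X)\to\sem X$.

For $X=[Y,Z]$, lift $\ev$ to $N_Y\otimes N_X\to N_Z$, and let $\alpha_X$ be the transpose of
\[
\sem Y\otimes N_X\xrightarrow{\beta_Y\otimes1}N_Y\otimes N_X\longrightarrow N_Z\xrightarrow{\alpha_Z}\sem Z.
\]
Let $\beta_X$ be the composite
\[
[\sem Y,\sem Z]\xrightarrow{[\eta_Y,\beta_Z]}[v(Y),N_Z]\longrightarrow N_X.
\]
The last arrow is a lift of the identity, which exists because its source is projective.

\medskip\noindent\textbf{Step 4: retraction.}
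Write $\sem\Gamma$ for the tensor product of the interpretations of the letters of $\Gamma$. The spaces $\sC'(\Gamma;X)=\cG(\sem\Gamma,\sem X)$ form a closed $\infty$-multicategory with a unit on $O(B)$. By Steps 1 and 2 it is an object of $\cD_\sM$ with scalars $A$, and the projection $\pi:\sC'\to\sC$ is a morphism of $\cD_\sM$.

Any morphism $X_1,\dots,X_n\to X$ of $\sC$ lifts to $N_{X_1}\otimes\dots\otimes N_{X_n}\to N_X$. Composing with the $\beta_{X_i}$ and $\alpha_X$ gives a lift to $\sC'$. In particular the generators $G$ lift, so $\pi$ has a section $\sigma$ by freeness. The composite
\[
\sC(\Gamma;X)\xrightarrow{\ \sigma\ }\cG(\sem\Gamma,\sem X)\xrightarrow{\ \eta,\ \beta\ }\cG(v(\Gamma),N_X)\longrightarrow\sC(\Gamma;X)
\]
is homotopic to the identity, since $\eta$ and $\beta$ lie over identities. By \eqref{variables} the third space is $P_X(\Gamma)$, which is discrete by Lemma~\ref{discrete}. Therefore $\sC(\Gamma;X)$ is discrete.
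\end{proof}

\section{From closed $\infty$-multicategories to closed categories}

We can now state the main theorem.

\begin{theorem}\label{main}
The functor $H$ induces an equivalence of $\infty$-categories
\[
\sCl[W^{-1}]\simeq\Mul^c .
\]
That is, $\sCl[W^{-1}]\to\Mul$ is fully faithful, and an $\infty$-multicategory lies in its essential image if and only if it is closed, has a unit, and has scalars equivalent as an $E_2$-algebra to a commutative simplicial monoid.
\end{theorem}

We first classify closed categories that receive a multifunctor from an arbitrary simplicial multicategory $\sM$. Taking $\sM$ itself to be closed will then give control of all closed functors. As before, $B=\Ob\sM$.

\subsection{Rectification with fixed objects.}
By Proposition~\ref{lands}, $H$ induces a functor $\cK_\sM[W^{-1}]\to\cD_\sM$ over multigraphs of spaces.

\begin{proposition}\label{fixed}
This functor is an equivalence.
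\end{proposition}

\begin{proof}
By \ref{fixedstrict} and Lemma~\ref{monadic}, both $\infty$-categories have geometric realizations, and both forgetful functors are conservative right adjoints that preserve them. Under these hypotheses, a functor commuting with the forgetful functors is an equivalence if it carries free objects to free objects \cite[4.7.3.16]{HA}.

Let $G$ be a simplicial multigraph. In $\cK_B[W^{-1}]$, and hence in $\cD_B$, the object $F(\sM,G)$ is the realization of its levels $F(\sM_n,G_n)$. For $\sN\in\cD_B$, Theorem~\ref{free} therefore gives
\begin{align*}
\Map_{\cD_B}(F(\sM,G),\sN)
&\simeq\lim_{[n]}\ \Map_{\Mul_B}(\sM_n,\sN|_B)\times\Map(G_n,\sN)\\
&\simeq\Map_{\Mul_B}(\sM,\sN|_B)\times\Map(G,\sN).
\end{align*}
Taking fibres over the first factor shows that $F(\sM,G)$ is free on $G$ in $\cD_\sM$.
\end{proof}

\subsection{Varying the objects.}
Let $\cZ(\sM)$ be the category of simplicial closed categories $\sD$ with a simplicial multifunctor $\sM\to\sD$. Its morphisms are the strict weak equivalences under $\sM$. Let $Z(\sM)$ be the space of objects $\sN\in\cD^\simeq$ with a morphism $\sM\to\sN$ in $\Mul$. No generation condition is imposed in either case.

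\begin{proposition}\label{moduli}
The map $|\cZ(\sM)|\to Z(\sM)$ is an equivalence.
\end{proposition}

\begin{proof}
For a set $S$, let $\sM\sqcup S$ be $\sM$ with new objects $S$ and only their identities added. Let $\cX^+$ be the category of pairs $(S,\sD)$ with $\sD\in\cK_{\sM\sqcup S}$. A morphism consists of a function $S\to S'$ and a strict closed functor under $\sM$ extending it, which is a weak equivalence on all spaces of morphisms. Let $\cX\subset\cX^+$ be the subcategory in which this functor is also essentially surjective on homotopy categories.

The forgetful functor $\cX\to\cZ(\sM)$ induces an equivalence of classifying spaces. Indeed, given $\sD\in\cZ(\sM)$, pull it back along the evaluation map $O(B\sqcup\Ob\sD)\to\Ob\sD$ to obtain $\sD'$. Then $\sD\mapsto(\Ob\sD,\sD')$ is a functor to $\cX$. There are natural morphisms $\sD'\to\sD$ in $\cZ(\sM)$, and natural morphisms $(S,\sD)\to(\Ob\sD,\sD')$ in $\cX$ induced by $S\subset\Ob\sD$.

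Similarly, let $\cY^+$ be the $\infty$-category of pairs $(S,\sN)$ with $\sN\in\cD_{\sM\sqcup S}$. A morphism is a function $S\to S'$ with a compatible fully faithful morphism of $\cD$ under $\sM$. Let $\cY\subset\cY^+$ be the subcategory in which this morphism is an equivalence. Then $H$ gives a functor $\cX^+\to\cY^+$, and $\cX\simeq\cX^+\times_{\cY^+}\cY$.

Restriction of objects makes $\cX^+$ a cartesian fibration over the category of sets. Its fibre over $S$ is the category of weak equivalences of $\cK_{\sM\sqcup S}$. It makes $\cY^+$ a right fibration with fibre $\cD_{\sM\sqcup S}^\simeq$. The classifying space of the weak equivalences of a model category is the maximal $\infty$-groupoid of its localization \cite{DK}. So, by Proposition~\ref{fixed}, the map between these fibres induces an equivalence of classifying spaces.

It follows that $\cX^+\to\cY^+$ is a cartesian fibration \cite[2.4.1.3]{HTT} with weakly contractible fibres. The same holds for its pullback $\cX\to\cY$. Hence $|\cX|\simeq|\cY|$.

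Finally, the fibre of $\cY\to Z(\sM)$ over $\sN$ is the $\infty$-category of sets $S$ with a map $S\to\sN^\simeq$ such that $B\sqcup S$ generates $\sN$. It is nonempty and has binary coproducts, so it is weakly contractible. Since $Z(\sM)$ is a space, $|\cY|\simeq Z(\sM)$.
\end{proof}

\subsection{Closed functors.}
The \emph{classification diagram} of a category with a wide subcategory $V$ is the following simplicial space. Its $n$th term is the classifying space of the category of chains of $n$ morphisms and natural transformations with components in $V$. A functor inverting $V$ is a localization at $V$ if and only if the induced map from this diagram to the complete Segal space of its target is a Rezk equivalence. This is Mazel-Gee's localization theorem, in the general form proved by Arakawa \cite{Ar}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal T_n$ be the category of chains $\sC_0\to\dots\to\sC_n$ of arbitrary closed functors, with natural transformations whose components lie in $W_s$. Define a simplicial space by
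\[
Y_n=\Map([n],\Mul)\times_{(\Mul^\simeq)^{n+1}}(\cD^\simeq)^{n+1}.
\]
It is a Segal space with space of objects $\cD^\simeq$ and with the mapping spaces of $\Mul$. Its map to the complete Segal space of $\Mul^c$ is fully faithful and essentially surjective, and so is a Rezk equivalence \cite[Theorem~7.7]{Re}. Proposition~\ref{lands} gives a simplicial map $|\mathcal T_\bullet|\to Y_\bullet$. We show by induction that it is an equivalence in each degree.

For $n=0$ this is Proposition~\ref{moduli} with $\sM$ empty. For $n>0$, forgetting the last term of a chain is a Grothendieck fibration $\mathcal T_n\to\mathcal T_{n-1}$. Its fibre over $\sC_0\to\dots\to\sC_{n-1}$ is $\cZ(\sC_{n-1})$. The transition functors are given by precomposition with weak equivalences, so by Proposition~\ref{moduli} they induce equivalences of classifying spaces. Quillen's Theorem~B \cite{Q2} identifies the homotopy fibre of $|\mathcal T_n|\to|\mathcal T_{n-1}|$ with $|\cZ(\sC_{n-1})|$. The corresponding fibre of $Y_n\to Y_{n-1}$ is $Z(\sC_{n-1})$. The map between these fibres is an equivalence by Proposition~\ref{moduli}, which completes the induction.

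Thus $H:\sCl\to\Mul^c$ is a localization at $W_s$. Since it inverts $W\supset W_s$, it is also a localization at $W$.
\end{proof}

\subsection{Closed natural transformations.}
Non-invertible 2-morphisms, with all their higher coherences, are recovered as well. Let $\Alg_\sC(\sD)$ be the $\infty$-category of multifunctors $H\sC\to H\sD$ and multinatural transformations.

\begin{corollary}\label{twocells}
Fix a simplicial closed category $\sC$ and a small category $J$. Let $\cZ_J$ be the category of simplicial closed categories $\sD$ equipped with a $J$-diagram of closed functors $\sC\to\sD$ and closed natural transformations. Its morphisms are the strict weak equivalences that preserve the diagram. Then the homotopy fibre of $|\cZ_J|\to|W_s|$ over $\sD$ is $\Map(J,\Alg_\sC(\sD))$.
\end{corollary}

\begin{proof}
Let $\sM$ have objects $\Ob\sC\times\Ob J$ and morphisms
\[
\sM((X_1,j_1),\dots,(X_n,j_n);(X,j))=\sC(X_1,\dots,X_n;X)\times\prod_iJ(j_i,j).
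\]
Simplicial multifunctors out of $\sM$ are $J$-diagrams of multifunctors out of $\sC$. Hence $\cZ_J=\cZ(\sM)$ by Theorem~\ref{manzyuk}. Likewise $\Map_\Mul(\sM,H\sD)\simeq\Map(J,\Alg_\sC(\sD))$ by \cite[2.4.3.18]{HA}. Now apply Proposition~\ref{moduli} to $\sM$ and to the empty multicategory.
\end{proof}

\subsection{Omitting the strict unit.}
Call a simplicial multicategory \emph{strictly closed} if it is equipped with $[X,Y]$ and $\ev$ making \eqref{hom} an isomorphism. In each degree this is the structure described by a prounital closed category; see \cite{UVZ}.

\begin{theorem}\label{nounit}
The localization of strictly closed simplicial multicategories and all multifunctors at the Dwyer--Kan equivalences is the full subcategory of $\Mul$ on all closed $\infty$-multicategories.
\end{theorem}

\begin{proof}
Omit $\one$ and $u$ from the definitions of $O(B)$ and $\cK_\sM$. Replace $\cD$ by the $\infty$-category of closed $\infty$-multicategories and multifunctors preserving internal Hom-objects. Then Lemma~\ref{monadic} needs no fibre product, and Lemma~\ref{embed} needs no localization.

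In Theorem~\ref{free}, take for $\cR$ the free monoid on $O(B)$, with only identity morphisms. The presheaf $\cR(x\otimes-,\Delta)$ is then representable or empty. The monoid $A$ and the caps were used only to treat the scalars and to make $N_\one$ a cover. So the four steps apply with the clauses concerning $\one$ removed. The proofs of Propositions~\ref{fixed} and~\ref{moduli} and of Theorem~\ref{main} are unchanged.
\end{proof}

In particular every closed $\infty$-multicategory with a unit, including that of Example~\ref{super}, has a model in which \eqref{hom} is an isomorphism and \eqref{unit} is a weak equivalence.

\subsection{Symmetries.}
Definition~\ref{closed} also applies to symmetric multicategories and to symmetric $\infty$-operads. The scalars are then an $E_\infty$-algebra.

\begin{theorem}\label{symmetric}
A closed symmetric $\infty$-operad with a unit is presented by a symmetric simplicial multicategory in which \eqref{hom} and \eqref{unit} are isomorphisms if and only if its scalars are equivalent as an $E_\infty$-algebra to a commutative simplicial monoid. More precisely, the classifying space of such simplicial multicategories and strict weak equivalences is the space of closed symmetric $\infty$-operads with a unit and a lift of their scalars to $\CM$.
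\end{theorem}

\begin{proof}
This is the symmetric version of Proposition~\ref{moduli} for empty $\sM$. Its proof uses Theorem~\ref{free} only for multicategories with no morphisms other than identities, and for these we may take $P_b=Q_b$ in Step~2. The only remaining use of non-symmetry is the construction of $f:\cR\to\cW$ with the properties in Lemmas~\ref{discrete} and~\ref{derivative}. We supply a symmetric replacement, choosing $A$, $T$ and the caps as in Step~1.

Let $\Sigma$ be the free symmetric monoidal groupoid on $T$. Let $U$ be the free $E_\infty$-algebra in $\cP(\Sigma)$ on $\coprod_k y\Gamma_k$. Since the words $\Gamma_k$ are nonempty, the symmetric groups act freely on the values of the tensor powers of this presheaf. Thus $U$ has discrete values. Let $\cR_0$ be the full symmetric monoidal subcategory of $U$-modules on the objects $U\otimes y\Gamma$. The space $\cR_0(\Gamma,\Delta)=(U\otimes y\Delta)(\Gamma)$ is a set. An element partitions the positions of $\Gamma$ into a block identified with $\Delta$ and an unordered family of blocks, each labelled by a cap $k$ and identified with $\Gamma_k$.

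The letters determine a colimit-preserving symmetric monoidal functor $\cP(\Sigma)\to\cW$. The caps give an algebra map from the image of $U$ to $\one$. Extension of scalars along it yields a symmetric monoidal functor $\cR_0\to\cW$. Put $\cR=\cR_0\times\mathrm BA$, and let $f$ be the tensor product of this functor with $\mathrm BA\to\cW$.

Then $\cR$ is an ordinary category, $\cR(\emp,\emp)=A$, and $v(\emp)$ is a cover. Sorting partitions by the role of the first position gives
\[
\cR(x\otimes-,\Delta)\cong\coprod_{x\text{ in }\Delta}\cR(-,\Delta\setminus x)\ \sqcup\ \coprod_k\ \coprod_{x\text{ in }\Gamma_k}\cR(-,(\Gamma_k\setminus x)\Delta),
\]
where the coproducts run over occurrences of $x$. This is a coproduct of representables, as required.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHS} T.~Altenkirch, M.~Hofmann, T.~Streicher, \emph{Categorical reconstruction of a reduction free normalization proof}, Lecture Notes in Comput. Sci. 953 (1995).

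\bibitem{Ar} K.~Arakawa, \emph{Classification diagrams of marked simplicial sets}, arXiv:2311.01101.

\bibitem{Ba} B.~Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002).

\bibitem{Be} J.~Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006).

\bibitem{Bo} J.~Bourke, \emph{Skew structures in 2-category theory and homotopy theory}, arXiv:1510.01467.

\bibitem{BL} J.~Bourke, S.~Lack, \emph{Skew monoidal categories and skew multicategories}, arXiv:1708.06088.

\bibitem{CH} H.~Chu, R.~Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. 361 (2020).

\bibitem{CM} D.-C.~Cisinski, I.~Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. 6 (2013).

\bibitem{DK} W.~G.~Dwyer, D.~M.~Kan, \emph{A classification theorem for diagrams of simplicial sets}, Topology 23 (1984).

\bibitem{EK} S.~Eilenberg, G.~M.~Kelly, \emph{Closed categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.

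\bibitem{Fi} M.~Fiore, \emph{Semantic analysis of normalisation by evaluation for typed lambda calculus}, PPDP 2002.

\bibitem{FS} M.~Fiore, P.~Saville, \emph{Coherence and normalisation-by-evaluation for bicategorical cartesian closed structure}, LICS 2020.

\bibitem{GH} D.~Gepner, R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem{Ha} R.~Haugseng, \emph{On closed symmetric monoidal enriched $\infty$-categories}, arXiv:2611.01916.

\bibitem{HP} M.~Hyland, J.~Power, \emph{Pseudo-commutative monads and pseudo-closed 2-categories}, J. Pure Appl. Algebra 175 (2002).

\bibitem{JS} A.~Joyal, R.~Street, \emph{The geometry of tensor calculus, I}, Adv. Math. 88 (1991).

\bibitem{Lo} G.~Lobbia, \emph{A finite approach to representable multicategories and related structures}, arXiv:2312.06237.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

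\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Ma} O.~Manzyuk, \emph{Closed categories vs.\ closed multicategories}, Theory Appl. Categ. 26 (2012), 132--175; arXiv:0904.3137.

\bibitem{Q1} D.~Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math. 43 (1967).

\bibitem{Q2} D.~Quillen, \emph{Higher algebraic K-theory: I}, Lecture Notes in Math. 341 (1973).

\bibitem{Re} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Sa} P.~Saville, \emph{Clones, closed categories, and combinatory logic}, arXiv:2405.01675.

\bibitem{Si} C.~Simpson, \emph{Homotopy types of strict 3-groupoids}, arXiv:math/9810059.

\bibitem{Ue} T.~Uemura, \emph{Normalization and coherence for $\infty$-type theories}, arXiv:2212.11764.

\bibitem{UVZ} T.~Uustalu, N.~Veltri, N.~Zeilberger, \emph{Deductive systems and coherence for skew prounital closed categories}, arXiv:2101.03809.

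\end{thebibliography}

\end{document}
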